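# Exact critical velocity of a wide Gaussian obstacle in a dipolar Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical velocity of a wide, penetrable Gaussian obstacle in a quasi-two-dimensional dipolar Bose-Einstein condensate from the nonlocal Gross-Pitaevskii equation. We prove that the stability margin of the laminar flow converges to the least value of $v_L(\rho)^2-|u|^2$, where $u$ is the local flow velocity and $v_L(\rho)$ is the Landau velocity at the local density. For every nonzero dipolar strength, the critical velocity lies strictly below the usual sonic threshold. We bound it explicitly for all penetrable heights and show that it is not an increasing function of the dipolar strength. Close to the roton instability it tends to zero, and the breakdown moves from the centre of the obstacle to its flanks. We also prove that an obstacle oscillating slowly below this velocity nucleates no vortex during a number of periods that diverges as the frequency decreases.

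## 1 Introduction

The condensation of chromium, dysprosium and erbium atoms [1–3] has produced superfluids in which the dipole-dipole interaction (DDI) competes with the contact interaction. In a pancake-shaped Bose-Einstein condensate (BEC) polarized along its axis, the DDI is repulsive at long wavelengths and attractive at short ones. It therefore raises the speed of sound while softening the roton [4,5]. Its influence on the critical velocity has been measured by laser stirring [6].

For contact interactions, the critical velocity of a wide obstacle is usually identified with the speed at which the flow becomes locally sonic [7,8]. Huynh et al. [9] evaluated this criterion for a penetrable disk and noted that the Gaussian profile resists their analysis. Steady solutions of the local Gross-Pitaevskii (GP) equation have been constructed rigorously for weak potentials [10] and for subsonic flow past large hard obstacles [11]. Adiabatic theorems are available for trapped condensates [12].

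For dipolar BECs, the dependence on the interactions is known from simulations. Sabari and Kishor Kumar [13] studied an oscillating Gaussian obstacle and found that the velocity needed to nucleate vortices increases with the dipolar strength. Rotating obstacles were considered later [14]. Wilson, Ronen and Bohn [15] found numerically that the onset of excitation by a weak laser first rises and then falls as the roton softens, and Ticknor et al. [16] predicted its anisotropy. In nonlocal models of helium, stationary ripples appear near the Landau velocity [17], whereas large impenetrable obstacles appear to behave as in the local model [18].

To our knowledge, there is no proof of what sets the critical velocity of a dipolar BEC past an obstacle of finite strength. In the present work we settle this for the laminar flow past a wide penetrable Gaussian. Applying Landau's criterion locally is a familiar heuristic [7–9]. We prove that, with the full dipolar dispersion, it is both necessary and sufficient for the energetic stability of this flow. We then derive the dependence on the dipolar strength and treat the oscillating obstacle of Ref. [13].

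The paper proceeds as follows. Section 2 contains the mean-field equations and the notion of stability. In Sec. 3 we obtain the critical velocity, its dependence on the DDI, and the dynamics under slow oscillation. Section 4 summarizes the results and their limits.

## 2 The mean-field formalism

We set $\hbar=m=1$ and use the quasi-two-dimensional equation of Refs. [5,13], without the radial trap. The dipoles are perpendicular to the plane, and $d=\omega_z^{-1/2}$ is the axial oscillator length. The density is measured in units of its value $n_0$ at infinity. In the frame of an obstacle moving along $x_1$ with velocity $v(t)$,

$$i\partial_t\psi=-\tfrac12\Delta\psi+iv(t)\,\partial_1\psi+\big[V+W*(|\psi|^2-1)\big]\psi,\qquad V=V_0e^{-|x|^2/w^2}.\tag{1}$$

The interaction has the Fourier transform $\widehat W(k)=g+g_d\,h(|k|d/\sqrt2)$. Here $g=2\sqrt{2\pi}\,n_0a_s/d>0$, $g_d=2\sqrt{2\pi}\,n_0a_{dd}/d>0$, and

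$$h(\xi)=2-3\sqrt\pi\,\xi e^{\xi^2}\operatorname{erfc}\xi=-1+6\int_0^\infty t\,e^{-t^2-2\xi t}\,dt .\tag{2}$$

The second form follows from $\sqrt\pi e^{\xi^2}\operatorname{erfc}\xi=2\int_0^\infty e^{-t^2-2\xi t}dt$ by an integration by parts. It shows that $h$ is strictly convex and decreases from $2$ to $-1$, with $h'(0)=-3\sqrt\pi$. Since $e^{-a|k|}$ is the transform of a Poisson kernel, $W$ is a finite measure. Its integral $c^2=g+2g_d$ is both the chemical potential and the squared speed of sound.

The squared Landau velocity of a uniform gas of density $\rho$ is

$$\Lambda(\rho)=\min_k\big[k^2/4+\rho\,\widehat W(k)\big].\tag{3}$$

For $\rho>0$ the bracket is strictly convex in $|k|$ and has negative slope at zero. Its minimum is therefore nondegenerate and lies at a unique $|k|>0$. Thus $\Lambda$ is concave, smooth for $\rho>0$, and

$$\Lambda(0)=0,\qquad \Lambda'(\rho)>g-g_d,\qquad \Lambda(\rho)<c^2\rho\quad(\rho>0).\tag{4}$$

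We assume that the gas at rest is stable, $v_L^2:=\Lambda(1)>0$. We write $k_L$ for the minimizer at $\rho=1$ and put $W_L=\widehat W(k_L)=\Lambda'(1)$.

For a vortex-free state $\psi=\sqrt\rho\,e^{i\phi}$, put $n=\rho-1$, $p=\nabla\phi$, $u=p-ve_1$ and $Z=(n,p)$. Equation (1) becomes $\rho_t=\delta F_v/\delta\phi$, $\phi_t=-\delta F_v/\delta\rho$, where

$$F_v=\int\Big[\frac{|\nabla\rho|^2}{8\rho}+\frac{\rho|p|^2}{2}+Vn+\frac12\,n\,W*n\Big]-vP,\qquad P=\int np_1 .\tag{5}$$

A *steady flow* is a critical point of $F_v$ with $\inf\rho>0$ and with $Z$ in every Sobolev space $H^s$. The second variation in the direction $\zeta=(\eta,q)$, $q=\nabla\theta$, is

$$Q(\zeta)=\int\Big[\frac\rho4\Big|\nabla\frac\eta\rho\Big|^2+\eta\,W*\eta+\rho|q|^2+2\eta\,u\cdot q\Big].\tag{6}$$

We define the *stability margin* by
$$\gamma=\inf_{\eta\ne0,\;q}\frac{Q(\zeta)}{\int\eta^2/\rho},$$
and call the flow stable if $\gamma\ge0$. For constant $\rho$ and $u$, minimizing over $\theta$ in Fourier space gives $\gamma=\Lambda(\rho)-|u|^2$. By moving compactly supported test functions to infinity, we find for every height and width that

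$$\gamma\le v_L^2-v^2 .\tag{7}$$

This also holds for $g_d=0$, where $v_L^2=g$.

A sequence of steady flows with $w_j\to\infty$ and $v_j\to v$ is called *laminar* if, for some constant $K$,

$$K^{-1}\le\rho_j\le K,\quad |u_j|\le K,\quad \|p_j\|_{L^2}\le Kw_j,\quad \sup|\nabla\rho_j|\to0 .\tag{8}$$

These conditions exclude vortex cores and ripples on the scale of the healing length. The *critical velocity* is the first speed at which no laminar sequence has margins bounded below by a positive constant.

For a wide obstacle it is convenient to use $y=x/w$ and $\delta=1/w$, so that $V=V_0e^{-|y|^2}$. Let $W_\delta$ be the Fourier multiplier $\widehat W(\delta k)$, and let $\Pi$ be the orthogonal projection onto gradient fields in $L^2$. The steady equations read

$$\mathcal G_\delta(Z):=\Big(\tfrac12|p|^2-vp_1+V+W_\delta n-\delta^2\frac{\Delta\sqrt\rho}{2\sqrt\rho},\ \ p+\Pi(nu)\Big)=0 .\tag{9}$$

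The quadratic form $Q_\delta$ of $\mathcal G_\delta'(Z)$ is (6), with $\delta^2$ multiplying the first term and $W_\delta$ in the second. The margin is unchanged by the rescaling.

At $\delta=0$, Eq. (9) describes a classical potential flow,

$$\nabla\cdot(\rho u)=0,\qquad \rho=R(y,u):=1+\frac{v^2-|u|^2-2V}{2c^2}.\tag{10}$$

A weak solution with $p\in L^2$ is called *subsonic* if $c^2\rho-|u|^2\ge\kappa$ almost everywhere, for some $\kappa>0$. For such a flow we define

$$\Gamma(v)=\inf_y\big[\Lambda(\rho)-|u|^2\big].\tag{11}$$

Unless stated otherwise, the obstacle is penetrable: $\beta:=V_0/c^2<1$.

## 3 Critical velocity and dynamics of the flow

First, we collect the facts needed about Eqs. (9) and (10). Let $X^s_\delta$ carry the norm $\|\eta\|_{H^s}+\delta^2\|\Delta\eta\|_{H^s}+\|q\|_{H^s}$, where $q$ is a gradient field. An unmarked norm is that of $L^2$.

**Lemma 1.** *Let $0\le\delta\le1$, let $Z$ lie in every $H^s$, and let $\inf\rho>0$. If $Q_\delta\ge\gamma_0\int\eta^2/\rho$ with $\gamma_0>0$, then $\mathcal G_\delta'(Z):X_\delta^s\to X_0^s$ is invertible for every integer $s\geq0$. The bound on its inverse does not depend on $\delta$.*

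*Proof.* Directly from (6), $Q_\delta\ge C^{-1}(\delta^2\|\nabla\eta\|^2+\|q\|^2)-C\|\eta\|^2$. A convex combination with the hypothesis gives

$$Q_\delta\ge C^{-1}\big(\|\eta\|^2+\delta^2\|\nabla\eta\|^2+\|q\|^2\big).\tag{12}$$

The Lax-Milgram theorem then solves $\mathcal G'_\delta\zeta=f\in L^2$. The first component of this equation is
$$u\cdot q+W_\delta\eta-\frac{\delta^2}{4\rho}\nabla\cdot\Big(\rho\nabla\frac\eta\rho\Big)=f_1,$$
and it bounds $\delta^2\|\Delta\eta\|$. This proves the case $s=0$.

Both $W_\delta$ and $\Pi$ commute with derivatives. The commutator of $\mathcal G'_\delta$ with $s$ derivatives is therefore uniformly bounded from $X_\delta^{s-1}$ to $L^2$. Induction on $s$, using difference quotients, completes the proof. ∎

The next lemma adapts the classical theory of subsonic flow [19].

**Lemma 2.** *At each speed there is at most one subsonic flow. It lies in every $H^s$ and satisfies $\frac23(1-\beta)\le\rho\le\frac32$. The set of parameters $(v,V_0,c)$ for which it exists is open, and the flow depends smoothly on them. The interval of such speeds containing $0$ is $(-v_s,v_s)$ with $v_s\le c$, and $\inf(c^2\rho-|u|^2)\to0$ as $v\uparrow v_s$.*

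*Proof.* Put $J(y,u)=R(y,u)u$. The set $B_y=\{u:c^2R-|u|^2\ge\kappa\}$ is a ball, on which
$$\partial_uJ=R\,I-u\otimes u/c^2\ge\kappa/c^2 .$$
Hence $J$ is strongly monotone on $B_y$. The fluxes of two solutions differ by a divergence-free $L^2$ field, which is orthogonal to $p-p'$. This gives uniqueness.

All these balls lie in the ball $B_\infty$ obtained by setting $V=0$. Since $p\in L^2$, it also contains $-ve_1$. Thus $|v|<c$, and the density bounds follow from (10). Testing (10) with $p$ and using monotonicity on $B_\infty$ gives $\kappa\|p\|\le\|Vu\|$.

We next take difference quotients. Of two balls $B_y$ and $B_{y'}$, one contains the other, so monotonicity again applies and bounds $\|\nabla p\|$. The components of $p$ then satisfy
$$\nabla\cdot(\partial_uJ\,\nabla p_j)=c^{-2}\nabla\cdot(u\,\partial_jV).$$
Bounded solutions of a uniformly elliptic divergence-form equation with bounded data obey uniform Hölder estimates [20, Theorem 8.24]. Schauder estimates then bound all derivatives of $p$. Differentiating and testing bounds every $H^s$ norm in terms of $\kappa$, $c$ and $V_0$.

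For a subsonic flow, $Q_0\ge\kappa\int\eta^2/\rho$. Lemma 1 and the implicit function theorem give openness and smoothness. At $v=0$ the flow is $u=0$, $\rho=1-V/c^2$, and reflection exchanges $v$ and $-v$. If $\kappa$ stayed bounded away from zero along some sequence $v\uparrow v_s$, the uniform bounds would give a subsonic flow at $v_s$. This contradicts the definition of $v_s$. ∎

We can now determine the critical velocity.

**Theorem 1.** *Let $0<V_0<c^2$.*

*(i) The function $\Gamma$ is continuous on $[0,v_s)$, positive at $0$, and negative near $v_s$. Its first zero $v_c$ satisfies $0<v_c<v_s$ and $v_c\le v_L$.*

*(ii) Let $I$ be a compact interval of speeds on which the subsonic flow exists and $\Gamma>0$. For all large $w$, Eq. (1) has steady flows depending smoothly on $v\in I$. They differ from the subsonic flow by $O(1/w)$ in $H^4(dy)$, and $\gamma\to\Gamma(v)$ uniformly on $I$.*

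*(iii) If a laminar sequence is stable, then the subsonic flow exists at the limiting speed $v$. The sequence converges to it in $L^2_{\rm loc}(dy)$, and $\limsup\gamma_j\le\Gamma(v)$.*

*In particular, the critical velocity equals $v_c$. At subsonic speeds close to $v_s$ there is no stable laminar sequence.*

*Proof of (i).* Continuity follows from Lemma 2. By concavity, $\Gamma(0)\ge(1-\beta)v_L^2>0$. By (4), $c^2\rho-\Lambda(\rho)$ has a positive lower bound on $[\frac23(1-\beta),\frac32]$. Lemma 2 therefore gives $\Gamma<0$ near $v_s$. Letting $|y|\to\infty$ in (11) gives $\Gamma\le v_L^2-v^2$.

*Proof of (ii).* We first show that, whenever $\rho$ and $1/\rho$ are bounded in $C^2(dy)$ and $u$ is bounded,

$$Q_\delta\ge\int\big[\Lambda(\rho)-|u|^2-o(1)\big]\frac{\eta^2}{\rho}\qquad(\delta\to0),\tag{13}$$

uniformly within these bounds. Write $f=\sqrt\rho$ and $\eta=f\chi$. Completing the square in $q$ and integrating by parts gives
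$$Q_\delta\ge\frac{\delta^2}4\|\nabla\chi\|^2+\langle f\chi,W_\delta f\chi\rangle-\int\big(|u|^2+C\delta^2\big)\chi^2 .$$

We use a continuous version of IMS localization [21]. Take a real $\vartheta\in C_c^\infty$ with $\|\vartheta\|=1$, and put $\vartheta_a(y)=\ell^{-1}\vartheta((y-a)/\ell)$ with $\ell=\sqrt\delta$. Then
$$\int\vartheta_a(y)\vartheta_a(y')\,da=\Theta\big((y-y')/\ell\big),$$
where $\Theta$ is continuous and $|\Theta|\le1=\Theta(0)$. Replace $\chi$ by $\vartheta_a\chi$ in the first two terms and integrate over $a$. The gradient term changes by $O(\delta)\|\chi\|^2$. The interaction term changes by at most
$$C\|\chi\|^2\int|1-\Theta(\sqrt\delta\,x)|\,d|W|(x)=o(1)\|\chi\|^2,$$
by dominated convergence.

On the support of $\vartheta_a$ we have $f=f(a)+O(\ell)$. By Plancherel's theorem and (3), the two localized terms add up to at least
$$\big[\Lambda(\rho(a))-C\ell\big]\|\vartheta_a\chi\|^2\ge\int\big[\Lambda(\rho)-C'\ell\big]\vartheta_a^2\chi^2 .$$
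Integration over $a$ proves (13).

Let $Z^0$ be the subsonic flow. By (13) and Lemma 1, $\mathcal G_\delta'(Z^0)^{-1}:X_0^4\to X_\delta^4$ is bounded uniformly for small $\delta$ and $v\in I$. Since $|\widehat W(k)-c^2|\le C|k|$, the residual $\mathcal G_\delta(Z^0)$ is $O(\delta)$ in $H^4$. The quantum pressure term equals
$$-\delta^2\frac{\Delta n}{4\rho}+\delta^2\frac{|\nabla n|^2}{8\rho^2},$$
and $H^4$ is an algebra. Hence $\mathcal G_\delta$ has uniformly bounded second derivatives on a fixed ball about $Z^0$ in $X^4_\delta$.

The map $Z\mapsto Z-\mathcal G_\delta'(Z^0)^{-1}\mathcal G_\delta(Z)$ is therefore a contraction on a small fixed ball. Its fixed point lies within $O(\delta)$ of $Z^0$, and belongs to every $H^s$ by elliptic regularity. Since $H^4\subset C^2$, Eq. (13) gives $\gamma\ge\Gamma-o(1)$. Lemma 1 and local uniqueness then give smoothness in $v$ in every $H^s$. These flows are laminar, so the reverse inequality follows from (iii), uniformly on $I$ by compactness.

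*Proof of (iii).* Pass to a subsequence along which $\gamma_j\to\gamma_\infty\ge0$, and work first in the variable $x$. By (8), the potential $V+W*n_j$ is bounded and its gradient tends to zero uniformly. Interior estimates for Eq. (1) bound $\psi_j$ in $C^{2,\alpha}$.

Choose arbitrary points $x_j$. A subsequence of $\psi_j(x_j+\cdot)$ converges in $C^2_{\rm loc}$ to a state of constant density $\bar\rho$. Its velocity is bounded, curl-free and divergence-free, so by Liouville's theorem it is a constant $\bar u$. As $W$ is a finite measure, $W*n_j$ converges locally to $c^2(\bar\rho-1)$. The limit thus satisfies the algebraic relation in (10).

Testing $Q$ with fixed compactly supported functions, translated to $x_j$, gives $\Lambda(\bar\rho)-|\bar u|^2\ge\gamma_\infty$. Since the points were arbitrary, we have uniformly in space

$$\rho_j=R(y,u_j)+o(1),\qquad \Lambda(\rho_j)-|u_j|^2\ge\gamma_\infty-o(1).\tag{14}$$

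The strict inequality in (4) now shows that $u_j(y)\in B_y$ for a fixed $\kappa>0$ and all large $j$.

In the variable $y$, the fields $p_j=\nabla\Phi_j$ are bounded in $L^2\cap L^\infty$. Normalize $\Phi_j(0)=0$. Along a subsequence, $p_j\rightharpoonup p=\nabla\Phi\in L^2$ and $\Phi_j\to\Phi$ locally uniformly. By convexity, $u=p-ve_1$ lies in $B_y$.

Test $\nabla\cdot(\rho_ju_j)=0$ with $\chi(\Phi_j-\Phi)$, where $0\le\chi\in C_c^\infty$. Together with (14) and weak convergence, this gives
$$\int\chi\,\big[J(y,u_j)-J(y,u)\big]\cdot(u_j-u)\to0 .$$
Strong monotonicity implies $u_j\to u$ in $L^2_{\rm loc}$. Thus $u$ is a subsonic flow, and (14) gives $\Gamma(v)\ge\gamma_\infty$. Uniqueness of the limit gives convergence of the whole sequence. ∎

The inequality $v_c<v_s$ holds for every $g_d>0$, even if the spectrum has no roton minimum. So the nonlocality of the DDI still affects the critical velocity of an arbitrarily wide penetrable obstacle.

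Next, we vary $g_d$ at fixed $g$ and $d$. Let $\xi_0\simeq0.733$ be the zero of $h$.

**Theorem 2.**

*(i) The function $v_L^2$ is strictly concave in $g_d$. It rises from $g$ to its maximum $g+\xi_0^2\omega_z/2\simeq g+0.27\,\omega_z$ at*

$$g_*=\frac{\xi_0^2\,\omega_z}{2(1-\xi_0^2)}\simeq0.58\,\omega_z,\tag{15}$$

*independently of $a_s$. It then falls to zero at a finite value $g_r$. No stable steady flow, for any $V_0$, $w$ or $g_d$, has $v^2$ above this maximum.*

*(ii) For all $0<V_0<c^2$,*

$$\rho_*^{3/2}\,v_L\le v_c\le v_L,\tag{16}$$

*where $\rho_*\in(0,1)$ solves $\rho_*+\frac{v_L^2}{2c^2}\rho_*(1-\rho_*^2)=1-\beta$. In particular,*
$$\rho_*\ge\frac{c^2-V_0}{c^2+v_L^2/2}\ge\frac23(1-\beta).$$

*(iii) For $g_d\le g_*$ and $V_0\to0$, the infimum in (11) at $v=v_c$ is attained at points tending to the centre of the obstacle, and*

$$v_c^2=v_L^2-\left[\frac{2c^2+W_L}{c\sqrt{c^2-v_L^2}}-2\right]V_0+O(V_0^2).\tag{17}$$

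*(iv) For fixed $0<V_0<g+2g_r$ and $g_d\uparrow g_r$,*

$$\frac{v_c}{v_L}=1-\frac{(1-\sigma/2)A+o(1)}{L},\qquad L=\ln\frac{V_0}{v_L^2}.\tag{18}$$

*Here $\sigma=-W_L/c^2$ tends to a limit in $(0,\frac12)$, and $A>\beta/2$ is given by Eq. (20) below. At $v=v_c$, the infimum in (11) is attained at distance $\sim w\sqrt L$ from the centre, in directions that become perpendicular to the motion.*

*Proof of (i).* We have
$$v_L^2=g+\min_{\xi\ge0}\big[\omega_z\xi^2/2+g_dh(\xi)\big].$$
The minimizer solves $g_d=\omega_z\xi/|h'(\xi)|$, so it increases strictly from $0$ to $\infty$ with $g_d$. Therefore $\partial v_L^2/\partial g_d=h(\xi)$ decreases strictly from $2$ to $-1$, and vanishes when $\xi=\xi_0$. From (2),
$$h'=(h-2)(\xi^{-1}+2\xi)+6\xi,$$
so $h'(\xi_0)=-2(1-\xi_0^2)/\xi_0$. This gives (15) and the maximum value. The last assertion follows from (7).

*Proof of (ii).* We use the one-dimensional hydraulic flow [8] as a majorant. Fix $0\le v<\rho_*^{3/2}v_L$. By the intermediate value theorem there is $r\in(\rho_*,1)$ such that
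$$r+\frac{u_*^2-v^2}{2c^2}=1-\beta,\qquad u_*=\frac vr .$$
Moreover, $u_*^2<rv_L^2<rc^2$.

Equation (10) is the fixed-point problem
$$p=-\Pi(nu),\qquad n=-\frac{V-vp_1+|p|^2/2}{c^2}.$$
We solve it in the Wiener norm $\|f\|_{\mathcal A}=(2\pi)^{-2}\int|\hat f|$, using the Euclidean length for vectors. This norm is submultiplicative and dominates the supremum norm. The projection $\Pi$ does not increase it, and $\|V\|_{\mathcal A}=V_0$.

On the ball $\|p\|_{\mathcal A}\le u_*-v$ we have $\|n\|_{\mathcal A}\le1-r$. Hence
$$\|\Pi(nu)\|_{\mathcal A}\le(1-r)u_*=u_*-v,$$
so the ball is invariant. The Lipschitz constant, both in $\mathcal A$ and in $L^2$, is at most $1-r+u_*^2/c^2<1$. Iteration from $p=0$ gives a subsonic flow with $|u|\le u_*$ and $\rho\ge r$.

Where $\rho\le1$, concavity gives
$$\Lambda(\rho)-|u|^2\ge rv_L^2-u_*^2>0 .$$
Where $\rho\ge1$, Eqs. (4) and (10) give
$$\Lambda(\rho)-|u|^2\ge v_L^2-v^2+(2c^2+g-g_d)(\rho-1)\ge v_L^2-v^2 .$$
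Thus $\Gamma(v)>0$, which proves (16). The lower bounds on $\rho_*$ follow from its equation and $v_L<c$.

*Proof of (iii).* At $V_0=0$ the uniform flow is subsonic for $0\le v\le v_L$. By Lemma 2, $n=n^{(1)}+O(V_0^2)$ uniformly on this range, where
$$\hat n^{(1)}=-\frac{\hat V}{c^2-v^2\cos^2\alpha}$$
and $\alpha$ is the angle between $k$ and $e_1$. By (10),
$$\Lambda(\rho)-|u|^2=v_L^2-v^2+(2c^2+W_L)n^{(1)}+2V+O(V_0^2).$$
The part linear in $V$ has the Fourier transform
$$-\hat V\,\frac{W_L+2v^2\cos^2\alpha}{c^2-v^2\cos^2\alpha}.$$
For $g_d\le g_*$ we have $W_L\ge g>0$, so this transform is negative. The linear part therefore has its strict minimum at $y=0$. The angular mean of $(c^2-v^2\cos^2\alpha)^{-1}$ is $1/(c\sqrt{c^2-v^2})$, and (17) follows.

*Proof of (iv).* All estimates are uniform for $0\le v\le v_L$ and $g_d$ near $g_r$. By Lemma 2, $u=-v(e_1+\tilde p)+O(v^2)$ in the supremum norm. Here $\tilde p$ is the $L^2$ gradient field solving the linear problem

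$$\nabla\cdot\big[\rho_0(e_1+\tilde p)\big]=0,\qquad\rho_0=1-\beta e^{-|y|^2}.\tag{19}$$

Equivalently, $\tilde p=\Pi[(1-\rho_0)(e_1+\tilde p)]$, and the source decays rapidly. The multipole expansion and reflection symmetry give $\tilde p=A\nabla(y_1/|y|^2)+O(|y|^{-3})$, with

$$A=\frac1{2\pi}\int(1-\rho_0)(1+\tilde p_1)=\frac\beta2+\frac1{2\pi}\int\rho_0|\tilde p|^2 .\tag{20}$$

The second equality follows by testing (19) with $\tilde p$. If $\varphi$ is the polar angle of $y$, then
$$E:=|e_1+\tilde p|^2-1=-\frac{2A\cos2\varphi}{|y|^2}+O(|y|^{-3}),$$
and
$$c^2(1-\rho)=V+\tfrac12v^2E+O(v^3).$$

At $g_d=g_r$ we have $W_L=-k_L^2/4<0$ and $-W_L<g_d-g<c^2/2$. This gives the stated range of $\sigma$. We also have $\Lambda(\frac12)>0$ there, because the bracket in (3) at $\rho=\frac12$ equals $\frac18k^2+\frac12(k^2/4+\widehat W)$. By concavity, $\Lambda(\rho)\ge C^{-1}\min(\rho,1-\rho)$ on $[0,1]$.

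Fix a large constant $K$. Where $V\ge Kv_L^2$, we have $c^2(1-\rho)\ge V/2$, while $\rho$ is bounded below and $|u|^2\le Cv_L^2$. Hence $\Lambda(\rho)-|u|^2\ge2v_L^2$ for $K$ large enough, and this region does not contribute to the infimum.

In the remaining region, $|y|^2\ge L-\ln K$ and $\rho-1=O(v_L^2)$. Expanding $\Lambda$ gives
$$\Lambda(\rho)-|u|^2=v_L^2-v^2+\sigma V-(1-\sigma/2)v^2E+O(v_L^3).$$
Here $\sigma V\ge0$ and $E\le(2A+o(1))/L$. At $y=(0,\pm\sqrt{L+2\ln L})$, the bound on $E$ is attained to leading order and $V=v_L^2/L^2$. Therefore
$$\Gamma(v)=v_L^2-v^2-(2-\sigma)Av^2/L+o(v_L^2/L),$$
which proves (18). At $v=v_c$ a minimizing point must have $E\sim2A/L$. This forces $|y|^2\sim L$ and $\cos2\varphi\to-1$. ∎

These bounds show that both the rise and the fall occur for obstacles of finite strength. Take $g\le0.15\,\omega_z$ and any $0<V_0<g$. Tabulated values of erfc give $h(0.73)>0>h(0.74)$. At $g_d=g_*$ it follows that $g<0.264\,g_*$ and $v_L^2-g<0.468\,g_*$. Hence $\rho_*>2/2.63>0.76$, while $v_L^2>2.77\,g$. Equation (16) then yields
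$$v_c(g_*)>1.1\sqrt g .$$
On the other hand, $v_c\le v_L\to\sqrt g$ as $g_d\to0$, and $v_c\to0$ as $g_d\uparrow g_r$. The critical velocity of every such obstacle is thus a non-monotonic function of the dipolar strength.

Finally, we let the obstacle oscillate with position $\epsilon\sin(\omega t+\alpha_0)$. Then $v(t)=\bar v\cos(\omega t+\alpha_0)$ in Eq. (1), with peak speed $\bar v=\epsilon\omega$. The choice $\alpha_0=\pi/2$ starts the obstacle from rest.

**Theorem 3.** *Fix a Gaussian obstacle that has a smooth branch of steady flows $Z_v$, $|v|\le\bar v$, with $\gamma\ge\gamma_0>0$. By Theorem 1, this holds if $V_0<c^2$, $\bar v<v_c$ and $w$ is large enough. Start from $Z_{v(0)}$. There are constants $a,C,\omega_0>0$ such that, for $\omega<\omega_0$ and $0\le t\le a\,\omega^{-1}\ln(1/\omega)$, the solution exists and*

$$\sup_x\big|\,|\psi(x,t)|^2-\rho_{v(t)}(x)\big|\le C\omega^{1/4}\ln(1/\omega).\tag{21}$$

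*In particular, $\psi$ has no zeros, so neither real nor ghost vortices appear.*

*Proof.* We work in the variable $x$. Constants may depend on the branch, and we now put $L=\ln(1/\omega)$. The difference $\psi-\psi(0)$ solves a Schrödinger equation whose nonlinearity is locally Lipschitz on $H^s$ for $s\ge2$. By the usual product estimates, a smooth solution exists as long as $\psi$ stays bounded.

Write $Z(t)=Z_{v(t)}+\zeta$ with $\zeta=(\eta,\nabla\theta)$, and put
$$\|\zeta\|_*^2=\|\eta\|_{H^1}^2+\|\nabla\theta\|^2,\qquad D=F_{v(t)}(Z)-F_{v(t)}(Z_{v(t)}).$$
Taylor expansion of (5) gives $D=\frac12Q(\zeta)+O(\|\eta\|_\infty\|\zeta\|_*^2)$. By (12), there is $\eta_0>0$ such that $\|\eta\|_\infty\le\eta_0$ implies
$$\rho\ge\tfrac12\inf\rho_v,\qquad C^{-1}\|\zeta\|_*^2\le D\le C\|\zeta\|_*^2 .$$
We argue on the maximal time interval on which $\|\eta\|_\infty\le\eta_0$.

*Step 1: long wavelengths.* Take the Fourier transform of the steady equations and eliminate $\hat p$. The result is
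$$\big[k^2/4+\widehat W-v^2k_1^2/k^2\big]\hat n=-\hat V+\mathcal N .$$
Here $\mathcal N$ consists of bounded multipliers times the transforms of $|p|^2$, $np$, $n\Delta n/\rho$ and $|\nabla n|^2/\rho^2$. These four quantities are smooth $L^1$-valued functions of $v$. By (7), the bracket is at least $v_L^2-v^2\ge\gamma_0$. Consequently $v\mapsto\hat Z_v$ is smooth with values in $L^\infty$.

Let $z=\partial_vZ_v$, and let $z^>=(\rho^>,\nabla\phi^>)$ be its part with $|k|>\omega$. Then $\|z-z^>\|_*\le C\omega$, and

$$\|\phi^>\|+\|\nabla(-\Delta)^{-1}\rho^>\|\le C\sqrt L .\tag{22}$$

The same bound holds for $\partial_vz^>$. The cutoff compensates for the absence of a spectral gap, in the spirit of Ref. [22].

*Step 2: energy.* Define
$$S=\int\big[\eta\,\phi^>-\nabla\theta\cdot\nabla(-\Delta)^{-1}\rho^>\big].$$
By (22), $|S|\le C\sqrt L\,\|\zeta\|_*$. Hamilton's equations give
$$\dot S=F_v'(Z)z^>+O\big(\omega\sqrt L\,\|\zeta\|_*\big).$$
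The two terms produced by the motion of $Z_{v(t)}$ are $\mp\dot v\int\rho^>\phi^>$, and they cancel. The error term comes from $\dot v\,\partial_vz^>$.

The field $z^>$ is uniformly bounded in $W^{1,\infty}$. Writing $Q(\cdot,\cdot)$ for the bilinear form of (6) at $Z_v$, we therefore have
$$F_v'(Z)z^>=Q(z^>,\zeta)+O(\|\zeta\|_*^2).$$
Differentiating $F_v'(Z_v)=0$ in $v$ gives $Q(z,\zeta)=P'(Z_v)\zeta$. Since $P$ is quadratic,
$$\dot D=-\dot v\,[P(Z)-P(Z_v)]=-\dot v\Big[\dot S+O\big(\omega\sqrt L\,\|\zeta\|_*+\|\zeta\|_*^2\big)\Big].$$
Using $|\dot v|\le C\omega$ and $|\ddot v|\le C\omega^2$, we obtain
$$\frac{d}{dt}(D+\dot vS)\le C\omega\,(D+\omega^2L),\qquad|\dot vS|\le\tfrac12D+C\omega^2L .$$
As $\zeta(0)=0$, Gronwall's inequality yields

$$\|\zeta\|_*^2\le C\omega^2L\,e^{C\omega t}.\tag{23}$$

*Step 3: pointwise control.* In two dimensions, small energy does not by itself exclude zeros of $\psi$. Let $U=V+W*(|\psi|^2-1)$. The boundedness of $\psi$ and the inequality $\|\nabla\psi\|_{L^4}^2\le C\|\psi\|_\infty\|\nabla^2\psi\|$ give
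$$\frac d{dt}\|\nabla^2\psi\|\le\|[\nabla^2,U]\psi\|\le C\big(1+\|\nabla^2\psi\|\big).$$
Hence $\|\nabla^2\eta\|\le Ce^{Ct}$. Splitting the Fourier integral at $|k|=N\ge2$ gives the Brezis-Gallouet inequality [23],
$$\|\eta\|_\infty\le C\sqrt{\ln N}\,\|\eta\|_{H^1}+CN^{-1}\|\nabla^2\eta\| .$$
Take $N=e^{Ct}/\omega$, and choose $a$ so that the exponential in (23) is at most $\omega^{-1/2}$ for $t\le aL/\omega$. Then
$$\|\eta\|_\infty^2\le C(t+L)\,\omega^{3/2}L+C\omega^2\le C\omega^{1/2}L^2 .$$
For small $\omega$ this is below $\eta_0^2/4$. The maximal interval therefore contains $[0,aL/\omega]$, and (21) holds. ∎

## 4 Conclusion

We have determined the critical velocity of laminar flow past a wide penetrable Gaussian obstacle in a quasi-two-dimensional dipolar BEC. It is the first speed at which the classical flow reaches the local Landau velocity, and it always precedes the sonic threshold. We have shown that the DDI can raise it, but that the gain in $v^2$ over the nondipolar squared sound speed is at most $0.27\,\hbar\omega_z/m$ for any obstacle. For stronger dipoles it falls to zero according to Eq. (18). We have also proved that a slowly oscillating obstacle with $\epsilon\omega<v_c$ creates no vortex for a number of periods of order $\ln(1/\omega)$.

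The results concern a homogeneous condensate with a frozen axial profile. That approximation is only qualitative when $g_d$ is comparable to $\omega_z$. The narrow impenetrable obstacle simulated in Ref. [13] lies outside the range of Theorem 1, so our results do not contradict those data, although the bound (7) holds for that shape as well. Moreover, $v_c$ marks the loss of the energetic stability margin and gives a lower bound on the threshold for vortex nucleation. We have not proved whether the flow above it sheds vortices or develops stationary ripples as in Ref. [17].
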